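# Computing k-Modal Embeddings by Flipping along a Spanning Tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a positive even integer $k$, an embedding of a planar digraph is *$k$-modal* if the edges change between incoming and outgoing at most $k$ times around each vertex. The $k$-Modality problem is to decide whether such an embedding exists. Besa, Da Lozzo, and Goodrich [ESA19] proved that 4-Modality is solvable in linear time for maximum degree $\Delta\le 6$ and is NP-complete for $\Delta\ge7$. Their algorithm combines a dynamic program on SPQR-trees, three reduction rules, and a theorem on not-all-equal satisfiability.

We give a short proof of the linear-time bound, in which a parity observation and a spanning-tree argument replace these three ingredients. The same proof covers every fixed even $k$ with $\Delta\le k+2$. We also include a proof of the matching hardness result, so that both sides of the dichotomy are established here.

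## 1 Introduction

Several drawing conventions for digraphs limit how incoming and outgoing edges may interleave around a vertex. An upward-planar drawing requires a 2-modal embedding, and a planar L-drawing requires a 4-modal one [3]. The conditions at different vertices interact: mirroring part of an embedding to repair one vertex may spoil another.

**Related Work.** The case $k=2$ reduces to planarity testing by splitting each vertex into an incoming and an outgoing half. Besa, Da Lozzo, and Goodrich [1] initiated the study of larger $k$. They proved NP-completeness for $k\ge4$ and $\Delta\ge k+3$, and their main algorithmic theorem is a linear-time test for $k=4$ and $\Delta\le6$. We know of no other proof of that theorem.

Their test computes a set of non-dominated embedding tuples at every node of an SPQR-tree, with separate procedures for series, parallel, and rigid nodes. At a rigid node, three reduction rules lead to a NAESAT formula in which each variable occurs at most twice. They solve it by strengthening a result of Porschen et al. [9].

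We retain from [1] the use of blocks and SPQR-trees, and the insight that the core of the problem consists of binary choices that each affect two constraints. Sink-free orientation is a classical problem of this kind [2, 5]. Our Lemma 6 adapts the folklore spanning-tree proof that a connected graph containing a cycle has a sink-free orientation.

**Our results.**

- For every fixed even $k\ge2$, we solve $k$-Modality in linear time when $\Delta\le k+2$, and we construct an embedding if one exists (Theorem 1). The case $k=4$ is the theorem of [1]. To our knowledge, the cases $k\ge6$ are new.
- For completeness, we reprove the hardness result of [1] (Theorem 2). This part is independent of the algorithm, and our claim of simplification concerns Theorem 1.

The algorithm starts from an arbitrary embedding and repairs it. Cut-vertices and the poles of large parallel compositions can always be repaired. At the other vertices, only flips that reverse an even number of incident edges matter. We treat these flips as the edges of one auxiliary graph and choose among them along a spanning tree.

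## 2 Definitions

**Directed graphs.** Let $G$ be a planar digraph. We write $E(v)$ for the set of edges at a vertex $v$, and $\deg(v)=|E(v)|$. The *orientation* of an edge at $v$ is either incoming or outgoing. An *embedding* assigns to each vertex its *rotation*, the clockwise order of its edges in a planar drawing. The outer face plays no role. Some embedding can be computed in linear time [4].

We use $+$ for the symmetric difference of sets. To *toggle* $\mu$ in a set $X$ is to replace $X$ by $X+\{\mu\}$.

**Modality.** The *modality* of $v$ is the number of changes of orientation in one turn around $v$. It is even and at most $\deg(v)$. Throughout, $k\ge2$ is a fixed even integer, and a vertex is *bad* if its modality exceeds $k$.

> **Problem: $k$-Modality**
>
> **Input:** A planar digraph $G$.
>
> **Question:** Does $G$ have a *$k$-modal* embedding, that is, one with no bad vertex?

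Subdividing edges into directed paths does not affect the answer, so we assume that the underlying graph is simple. In Sections 3 and 4 we also assume $\Delta\le k+2$, which has the following consequence.

**Observation 1.** *A vertex is bad if and only if it has degree $k+2$ and its edges are alternately incoming and outgoing. In particular, a vertex with two consecutive edges of the same orientation is not bad.*

## 3 Reduction to Flips

We first reduce the problem to biconnected digraphs, and then to the choice of a set of flips.

### 3.1 Simply-Connected Graphs

**Lemma 1.** *The digraph $G$ has a $k$-modal embedding if and only if each of its blocks has one. Such embeddings of the blocks can be combined in linear time.*

*Proof.* Deleting edges never increases a modality, which gives necessity.

For sufficiency, assemble each connected component block by block, so that each new block shares exactly one vertex $v$ with the part already built. We may cut the two rotations at $v$ anywhere and concatenate them. If the two sides have edges of the same orientation at $v$, make two such edges consecutive. Then $v$ is not bad, by Observation 1. Otherwise, one side has only incoming edges at $v$ and the other only outgoing edges, so $v$ gets modality 2. No other rotation changes, and each step takes constant time. ∎

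### 3.2 Biconnected Graphs

Let $G$ now be biconnected, with at least three vertices.

**SPQR-trees.** We use the following standard facts about the SPQR-tree of $G$, rooted at an arbitrary reference edge $e^*$ [6, 7]. The tree has linear size and can be computed in linear time.

- Each non-root node $\mu$ has two *poles* and a *pertinent graph* $\operatorname{pert}(\mu)$. This is a connected subgraph of $G-e^*$ that meets the remaining edges of $G$ exactly in the poles. At a leaf it is a single edge. Otherwise, the pertinent graphs of the children partition its edges.
- The *skeleton* of an internal node $\mu$ has one edge between the poles of each child and one further edge between the poles of $\mu$. It is a cycle (*S-node*), a bundle of at least three parallel edges (*P-node*), or a simple triconnected graph (*R-node*). A vertex $v$ occurs in $O(\deg(v))$ skeletons.
- Embeddings of $G$ correspond bijectively to choices of an embedding for each skeleton. The rotation at $v$ is obtained by substituting its rotations in the skeletons into one another.

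Call a P-node *large* if it has at least three children. The skeleton of an S-node has one embedding. The skeleton of an R-node, or of a P-node that is not large, has two embeddings, which are mirror images.

For a pole $v$ of $\mu$, let $E_\mu(v)$ be the set of edges of $\operatorname{pert}(\mu)$ at $v$. It is a nonempty proper subset of $E(v)$, and it forms an interval of the rotation at $v$ in every embedding.

To *flip* $\mu$ is to mirror $\operatorname{pert}(\mu)$, that is, to mirror the skeletons of $\mu$ and of all its descendants. This reverses the interval $E_\mu(v)$ at each pole $v$, reverses the whole rotation at every other vertex of $\operatorname{pert}(\mu)$, and changes nothing else. Flips commute, and each is its own inverse.

**Lemma 2.** *Let $\mu$ be a large P-node with poles $u$ and $v$. In any embedding, the children of $\mu$ can be reordered and flipped so that neither pole is bad. No other vertex changes its modality.*

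*Proof.* The pertinent graphs of the children, together with the rest of $G$, form at least four pieces lying side by side between $u$ and $v$. Among any three pieces there are two, $A$ and $B$, whose clockwise first edges at $u$ have the same orientation. Name them so that $e^*\notin A$. Mirror $A$ and place it immediately before $B$ around $u$. These two edges are now consecutive.

From now on, treat $A\cup B$ as a single piece. At least three pieces remain, so we can repeat the step at $v$, and this keeps the two edges at $u$ consecutive. By Observation 1, neither pole is bad. Every other rotation is preserved or reversed. ∎

Let $W$ be the set of vertices of degree $k+2$ that are not poles of a large P-node, and let $N$ be the set of all P- and R-nodes. Fix any embedding $\mathcal E$ of $G$. For $X\subseteq N$, let $\mathcal E_X$ be obtained from $\mathcal E$ by flipping the nodes in $X$. A vertex is *bad for $X$* if it is bad in $\mathcal E_X$. We call $X$ a *solution* if no vertex of $W$ is bad for $X$.

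**Lemma 3.** *The digraph $G$ has a $k$-modal embedding if and only if a solution exists. A solution can be turned into a $k$-modal embedding in linear time.*

*Proof.* Let $\mathcal E'$ be a $k$-modal embedding. Starting from $\mathcal E$, visit the R-nodes and the non-large P-nodes top-down, and flip a node if the current embedding of its skeleton differs from the one in $\mathcal E'$. The result differs from $\mathcal E'$ only in the skeletons of large P-nodes. It therefore agrees with $\mathcal E'$ at every vertex of $W$, so the flipped nodes form a solution.

Conversely, if $X$ is a solution, every bad vertex of $\mathcal E_X$ is a pole of a large P-node. Applying Lemma 2 to each large P-node in turn leaves no bad vertex.

For the running time, record the flips as one bit per node and carry them out in a single top-down pass at the end. The modality of a vertex can be read in constant time from the $O(k)$ skeletons containing it and their bits. A P-node has $O(k)$ children, so the change promised by Lemma 2 can be found in constant time by trying all possibilities. ∎

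## 4 A Linear-time Algorithm for k-Modality when Δ ≤ k+2

It remains to find a solution. For $v\in W$, let

$$\delta(v)=\{\mu\in N:\ v\text{ is a pole of }\mu\text{ and }|E_\mu(v)|\text{ is even}\}.$$

The next lemma shows that these are the only flips that matter at $v$.

**Lemma 4.** *Let $v\in W$ and $X,Y\subseteq N$. Whether $v$ is bad for $X$ depends only on $X\cap\delta(v)$. If $v$ is bad for both $X$ and $X+Y$, then the symmetric difference*

$$D=\sum_{\mu\in Y\cap\delta(v)}E_\mu(v)$$

*is either $\emptyset$ or $E(v)$.*

*Proof.* Color the edges at $v$ alternately black and white along the rotation. By Observation 1, $v$ is bad exactly when one color class consists of the incoming edges and the other of the outgoing edges.

Reversing the whole rotation keeps the coloring alternating. Reversing an interval of $\ell$ edges moves its $i$-th edge by $\ell+1-2i$ positions. So if $\ell$ is odd, the coloring remains alternating. If $\ell$ is even, it becomes alternating again once we exchange the colors inside the interval.

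Hence, exchanging the colors on $D$ turns an alternating coloring for $\mathcal E_X$ into one for $\mathcal E_{X+Y}$. The partition into color classes stays the same exactly when $D$ is $\emptyset$ or $E(v)$. This gives the second claim, and the case $Y\cap\delta(v)=\emptyset$ gives the first. ∎

Define a multigraph $H$ on the vertex set $W\cup\{\infty\}$, where $\infty$ is a new vertex that is never bad. Its edges are nodes of $N$:

- a node that lies in $\delta(u)$ and $\delta(v)$, with $u\ne v$, is an edge between $u$ and $v$;
- a node that lies in $\delta(v)$ for only one $v$ is an edge between $v$ and $\infty$.

Thus the edges of $H$ at $v\in W$ are exactly $\delta(v)$, and by Lemma 4 we may ignore the other nodes of $N$. We identify paths and cycles of $H$ with their edge sets. Two parallel edges count as a cycle.

**Lemma 5.** *The multigraph $H$ has the following properties.*

*(a) If $v$ is bad for $X$, then it is not bad after any one edge at $v$ is toggled.*

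*(b) Every cycle $C$ has a vertex $v$ such that, for every $X$, the vertex $v$ is bad for at most one of $X$ and $X+C$. It can be found in $O(|C|)$ time.*

*Proof.* Part (a) follows from Lemma 4, since $\emptyset\ne E_\mu(v)\ne E(v)$.

For (b), take $v=\infty$ if it lies on $C$. Otherwise, by Lemma 4, it suffices to find a vertex $v$ whose two edges $\mu,\nu$ on $C$ have sets $E_\mu(v)$ and $E_\nu(v)$ that are neither equal nor complementary in $E(v)$. This takes constant time to check at each vertex.

The two sets are never equal. If neither node is an ancestor of the other, the sets are disjoint and nonempty. If $\mu$ is an ancestor of $\nu$, then $\operatorname{pert}(\nu)$ lies in the pertinent graph of one child of $\mu$. But at least two children contribute to $E_\mu(v)$, because $v$ has degree at least three in the skeleton of $\mu$.

Suppose that the two sets are complementary at every vertex of $C$. Then $U=\bigcup_{\mu\in C}\operatorname{pert}(\mu)$ contains all edges of $G$ at the vertices of $C$. Every other vertex of $U$ is a non-pole vertex of one of these pertinent graphs, so $U$ contains all its edges too. Since $G$ is connected, $U=G$. This is impossible, as $e^*\notin U$. ∎

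**Lemma 6.** *In linear time, we can find a solution or determine that none exists.*

*Proof.* Compute the sets $E_\mu(v)$ bottom-up and construct $H$. By Lemma 4, the connected components of $H$ can be treated independently, so assume that $H$ is connected.

Choose a spanning tree with root $r$. Starting from the empty set, visit the non-root vertices, children before parents. Whenever the visited vertex is bad, toggle the edge to its parent. This repairs the vertex by Lemma 5(a), and no edge at it is toggled later. We obtain a set $X_r$ for which only $r$ can be bad.

For each vertex $v$, let $P_v$ be the tree path from $r$ to $v$, and put $X_v=X_r+P_v$.

To *push* along a walk from $r$, start with $X_r$. While the current vertex is bad and the walk has not ended, toggle the next edge and move along it. By Lemmas 4 and 5(a), only the current vertex can ever be bad. So a push yields a solution, unless it traverses the whole walk and the last vertex is then bad. We distinguish three cases.

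1. *Some vertex $v$ is not bad for $X_v$.* Then pushing along $P_v$ yields a solution.

2. *Every vertex $v$ is bad for $X_v$, and $H$ has a cycle $C$.* Choose $v$ on $C$ by Lemma 5(b). It is not bad for $X_v+C$, so pushing along $P_v$ and then once around $C$ yields a solution.

3. *Every vertex $v$ is bad for $X_v$, and $H$ is a tree.* Then there is no solution. Indeed, given $X\subseteq E(H)$, let $v$ be the lower end of a deepest edge of $X+X_r$, or let $v=r$ if $X=X_r$. The sets $X$ and $X_v$ agree on all edges at $v$, so $v$ is bad for $X$.

Among the edges at $v\neq r$, the set $X_v$ differs from $X_r$ only in the edge to the parent of $v$. We can therefore test in constant time whether $v$ is bad for $X_v$, without constructing $X_v$. Apart from these tests, we perform one bottom-up pass, find at most one cycle, and push along at most one walk of linear length. ∎

Lemmas 3 and 6 handle each block that is not a single edge, and Lemma 1 combines the blocks. This proves the main result.

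**Theorem 1.** *For every fixed even $k\ge2$, given a planar digraph with $\Delta\le k+2$, we can construct a $k$-modal embedding or determine that none exists in linear time. In particular, 4-Modality is solvable in linear time when $\Delta\le6$.*

The algorithm of [1] also allows an individual bound $m(v)\in\{0,2,4\}$ at each vertex. This variant follows from Theorem 1. If $m(v)=0$, check that all edges at $v$ have the same orientation. If $m(v)=2$ and both orientations occur, replace $v$ by an edge $v'v''$, attaching the incoming edges to $v'$ and the outgoing edges to $v''$. This is the usual reduction for 2-modality, and it preserves $\Delta\le6$. Reject if the resulting digraph is not planar, and apply Theorem 1 otherwise.

## 5 NP-completeness when Δ ≥ k+3

We now prove the other side of the dichotomy. A *constraint graph* is a cubic planar graph whose vertices are labeled AND or OR. At each AND vertex, one edge is *heavy* and two are *light*. An orientation is *legal* if every OR vertex has an incoming edge, and every AND vertex has its heavy edge or both its light edges incoming. Hearn and Demaine [8, Chapter 5] proved that deciding whether a legal orientation exists is NP-complete.

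**Theorem 2** ([1])**.** *For every fixed even $k\ge4$, $k$-Modality is NP-complete, already for digraphs of maximum degree at most $k+3$.*

*Proof.* An embedding certifies membership in NP. For hardness, let $K$ be a constraint graph, and first let $k=4$.

**The frame.** Embed $K$, and at each AND vertex add a pendant edge just before the heavy edge in clockwise order. Compute in polynomial time an orthogonal grid drawing of polynomial size with these rotations [10]. Scale it by 4 and erase the pendant edges. The grid points in the interior of drawn edges are called *wire vertices*.

Take a rectangular grid graph containing the drawing with a margin of 4, and delete the unused grid edge at each OR vertex. Call the result $F$. Its inner faces are unit squares and pairwise disjoint $1\times2$ rectangles. After the four corners are suppressed, any two faces that meet do so in a single vertex or a single edge. Hence $F$ is a subdivision of a triconnected graph, and its embedding is unique up to reflection.

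**The digraph.** Replace each edge of $F$ used by the drawing with two paths of length two, called a *switch*. Subdivide every other edge once, and call the result $G$. Up to reflection, an embedding of $G$ is an independent choice of the order of the two paths in each switch. Match the two orders arbitrarily with the two ends of the switch, and say that the switch *points to* the corresponding end.

Each edge of $G$ has exactly one end in $F$, so we may prescribe orientations independently at the vertices of $F$. Wire and OR vertices have degree 6. Orient their edges so that they alternate when all switches point away from the vertex. Then a wire vertex is bad exactly when no switch points to it. An OR vertex is bad if no switch points to it, and it is not bad if exactly one does.

An AND vertex has degree 7. Write $+$ for outgoing and $-$ for incoming, and read its edges clockwise: the single edge, the heavy switch, and the two light switches. Orient them as in the first row below. The other rows follow.

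| Switches pointing to the vertex | Rotation | Modality |
|---|---|---|
| none | $+\,(-+)(-+)(+-)$ | 6 |
| first light only | $+\,(-+)(+-)(+-)$ | 6 |
| second light only | $+\,(-+)(-+)(-+)$ | 6 |
| heavy only | $+\,(+-)(-+)(+-)$ | 4 |
| both light only | $+\,(-+)(+-)(-+)$ | 4 |

All other vertices have degree at most 4. Orient the remaining edges arbitrarily.

**Correctness.** In a 4-modal embedding, some switch points to each wire vertex. An edge of $K$ with $j$ wire vertices has $j+1$ switches, so at most one of them points to an end of that edge. Direct the edge towards this end, or arbitrarily if there is none. Since no AND or OR vertex is bad, the orientation is legal.

Conversely, given a legal orientation, point all switches along it. At each vertex of $K$, keep an inclusion-minimal set of incoming switches that meets its requirement, and turn the others towards the adjacent wire vertices. Each wire vertex still receives a switch, each OR vertex receives exactly one, and each AND vertex is in one of the last two rows. The embedding is 4-modal.

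**Larger $k$.** At each wire, OR, and AND vertex $v$, subdivide one incident edge with a new vertex $q$. Replace the edge between $v$ and $q$ by a path $p_1,\dots,p_{k-3}$ whose vertices are all adjacent to both $v$ and $q$. Orient the edges between $v$ and the $p_i$ alternately, starting with the orientation of the replaced edge, and orient the other new edges arbitrarily.

This gadget becomes triconnected when an edge $vq$ is added, and $G$ is biconnected. So the new embeddings are exactly the old ones with each gadget inserted in one of its two mirror images. Since $k-3$ is odd, either image increases both the degree and the modality of $v$ by exactly $k-4$. All other vertices have degree at most $k$. The new digraph thus has maximum degree at most $k+3$, and it has a $k$-modal embedding if and only if $G$ has a 4-modal one. ∎

## 6 Conclusions

When $\Delta\le k+2$, a vertex is bad only if its edges alternate perfectly, and this depends only on the parity of their positions. As a result, one spanning-tree argument chooses all the flips of a block at once. Together with the hardness result, this locates the degree threshold of $k$-Modality between $k+2$ and $k+3$ for every even $k\ge4$.

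## References

[1] J. J. Besa, G. Da Lozzo, and M. T. Goodrich. Computing k-modal embeddings of planar digraphs. In *ESA 2019*, LIPIcs 144, 19:1–19:16. arXiv:1907.01630.

[2] R. Bubley and M. Dyer. Graph orientations with no sink and an approximation for a hard case of #SAT. In *SODA 1997*, 248–257.

[3] S. Chaplick, M. Chimani, S. Cornelsen, G. Da Lozzo, M. Nöllenburg, M. Patrignani, I. G. Tollis, and A. Wolff. Planar L-drawings of directed graphs. In *GD 2017*. arXiv:1708.09107.

[4] N. Chiba, T. Nishizeki, S. Abe, and T. Ozawa. A linear algorithm for embedding planar graphs using PQ-trees. *J. Comput. Syst. Sci.*, 30(1):54–76, 1985.

[5] H. Cohn, R. Pemantle, and J. Propp. Generating a random sink-free orientation in quadratic time. *Electron. J. Combin.*, 9:R10, 2002.

[6] G. Di Battista and R. Tamassia. On-line planarity testing. *SIAM J. Comput.*, 25(5):956–997, 1996.

[7] C. Gutwenger and P. Mutzel. A linear time implementation of SPQR-trees. In *GD 2000*, LNCS 1984, 77–90.

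[8] R. A. Hearn and E. D. Demaine. *Games, Puzzles, and Computation*. A K Peters, 2009.

[9] S. Porschen, B. Randerath, and E. Speckenmeyer. Linear time algorithms for some not-all-equal satisfiability problems. In *SAT 2003*, 172–187.

[10] R. Tamassia. On embedding a graph in the grid with the minimum number of bends. *SIAM J. Comput.*, 16(3):421–444, 1987.
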